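# Deterministic Transfer into a Trapped-Ion Quantum Memory with Heating Errors Suppressed to Arbitrary Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We propose a way to move ion-photon entanglement from a network ion to a memory ion with no fidelity limit set by heating of the gate mode. It uses four levels per ion and never discards the photon-entangled qubit. If heating gives one gate pulse a phase variance $v$, the transfer error is provably below $v^{2j}$ for any chosen $j$, at a mean cost of $3j+4$ pulses as $v\to0$. The error vanishes with increasing $j$ at every heating rate. A converse bound shows that the order can grow at most linearly with the number of pulses. The results are analytical and assume balanced forces and ideal single-ion operations.

---

A quantum network node must hold one entangled state while it generates the next [1]. Trapped-ion nodes can assign these tasks to different species, so every stored state passes through a local entangling operation. Drmota *et al.* transferred ion-photon entanglement from $^{88}\mathrm{Sr}^+$ to $^{43}\mathrm{Ca}^+$ with an error-detected iSWAP of fidelity 0.977(7), and stored it for 10 s [2]. They identified motional heating as the leading gate error. The transfer fidelity has since reached 0.990(2), with 2–3% of runs rejected [3]. Heating is also a concern in cavity-based nodes, where dielectric mirrors are close to the ions [4].

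The heating error of a geometric phase gate is linear in the heating rate [5]. Additional loops and shaped pulses reduce its coefficient [5,6]. The highest order of suppression we know of is that of DeBry *et al.*, who encode each qubit in six levels of one ion [7]. Their heating error is of third order with ideal correction, and of fifth order if flagged runs are discarded. These orders are fixed by the number of levels.

In this Letter, we show that state transfer can reach any order with four levels per ion and no loss of data. The memory ion is empty before the transfer, so it can be measured and reset freely. We use it to test an auxiliary singlet repeatedly, with a test that exerts no force on that singlet. The data are then teleported through the verified pair.

Several ingredients are established: purification followed by teleportation [8], the use of extra atomic levels as auxiliary qubits [9], and the immunity of the singlet to collective dephasing [10]. Dissipative schemes also exploit a dark singlet, but their errors remain linear in the heating rate [11] or in the motional error per cycle [12]. Entanglement pumping generally saturates below unit fidelity, although Campbell found classes of noise for which two qubits per party remove this limit [13]. That approach would need a third qubit in the network ion to hold the data, as well as measurements on that ion. The test introduced here needs only one auxiliary qubit in the network ion, which is not measured until the final step.

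We treat four levels of each ion as two qubits. The network ion holds the data qubit $N$ and an auxiliary qubit $A$. The memory ion holds the receiving qubit $B$ and a flag $F$. A state-dependent force couples one motional mode to

$$\hat J=\tfrac12\,(Z_A+Z_B+Z_F), \tag{1}$$

and is independent of $N$. In the Lamb-Dicke and rotating-wave approximations, with $\hbar=1$,

$$\hat H(t)=\big[f(t)\hat J+e(t)\big]\hat a^\dagger+\mathrm{H.c.} \tag{2}$$

Here $f$ is the drive and $e$ is circular complex Gaussian noise with $\langle e(t)e^*(t')\rangle=\dot{\bar n}\,\delta(t-t')$. Averaging over $e$ gives the collapse operators $\sqrt{\dot{\bar n}}\,\hat a$ and $\sqrt{\dot{\bar n}}\,\hat a^\dagger$, which is the heating model of Ref. [2].

A pulse that closes its phase-space trajectory acts on the internal states as

$$\hat U_\xi=\exp\!\big(i\Phi\hat J^2+i\xi\hat J\big), \tag{3}$$

whatever the motional state (Sec. S1.1). The angle $\xi$ is Gaussian with mean zero and variance $v$, and is independent between pulses. We take $\Phi=\pi/2$, the usual maximally entangling value. For $K$ circular loops of total duration $\tau$ and amplitude $|f|=\Omega$,

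$$v=\frac{\dot{\bar n}\tau}{K}=\frac{\pi^2\dot{\bar n}}{\Omega^2\tau}. \tag{4}$$

One *check* consists of preparing $F$ in $|+\rangle$, applying one pulse, and measuring $F$ in the $X$ basis. The check passes if the result is $+$. Writing $m=(Z_A+Z_B)/2$, a pass applies

$$\hat V_\xi=e^{i\Phi(m^2+1/4)}\,e^{i\xi m}\cos(\Phi m+\xi/2) \tag{5}$$

to $A$ and $B$. On the $m=0$ subspace this is a scalar for every value of $\xi$. Heating can therefore cause a singlet to be rejected, but cannot turn it into a triplet. States with $m=0$ pass with probability $p=(1+e^{-v/2})/2$, and states with $m=\pm1$ pass with probability $q=1-p$.

For a chosen integer $j\ge1$, the transfer proceeds as follows.

1. Reset the memory ion and prepare $B$ in $|0\rangle$ or $|1\rangle$ at random. Qubit $A$ starts uncorrelated with the data and needs no preparation.
2. Perform $3j$ checks, applying a Hadamard gate to both $A$ and $B$ after each. If a check fails, return to step 1.
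3. Measure $N$ and $A$ in the Bell basis, which is a four-level readout of one ion. Apply the teleportation correction to $B$ and map it to the long-lived memory states.

Steps 1 and 2 act trivially on $N$, so a failed check does not require a new photon. The protocol terminates with probability one.

Let $\varepsilon$ be one minus the process fidelity of the transfer, and let $L$ be the mean number of pulses, including those in failed attempts. Our main result is that, for every $v>0$ and $j\geq1$,

$$\varepsilon\le\min\left\{\frac{15}{16}\Big(\frac{13}{16}\Big)^{j-1}v^{2j},\;\;3\tanh^{j}\!\Big(\frac v4\Big)\right\}, \tag{6}$$

$$L\le(3j+4)\,e^{3(j+1)v/4} \tag{7}$$

(Secs. S1.2 and S1.3). At $j=2$ the error is of fourth order, beyond the third order of the corrected six-level gate. At $j=3$ it is of sixth order, beyond that gate's postselected fifth order. The second bound in Eq. (6) shows that there is no threshold heating rate.

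The time needed for a given error also scales differently. At fixed force and heating rate, Eq. (4) implies that a gate with error proportional to $v^\ell$ must last a time proportional to $\varepsilon^{-1/\ell}$. Here we can choose $\tau=O(j)$ so that $v\le1/(j+2)$. Then $\varepsilon\le9^{-j}$ and $L\le e^{3/4}(3j+4)$, giving a mean duration of $O(\log^2(1/\varepsilon))$.

The linear growth of the order with $L$ is optimal. Consider any transfer built from single-ion operations, classical feedback and pulses of the form (3). Allow any $\Phi$, any number of internal levels, and postselection. Let $\hat J$ be any sum of single-ion operators whose spectrum consists of $d\ge2$ values at unit spacing. Then

$$\varepsilon\ge\frac12\left[\frac1{d^2}\Big(\frac{1-e^{-v}}{4}\Big)^{d-1}\right]^{L}, \tag{8}$$

where $\varepsilon$ and $L$ refer to accepted runs (Sec. S2). For Eq. (1), $d=4$, so the order is at most $3L$. Our protocol attains at least $2(L-4)/3$ as $v\to0$.

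Second order is available at almost the pulse count of an iSWAP. In this *fast start*, one pulse prepares the singlet and one check verifies it. The $j=1$ protocol is run only if that check fails. This gives (Sec. S1.4)

$$\varepsilon\le\tfrac5{16}v^2+\tfrac34v^3,\qquad L\le2+\tfrac{21}{4}\,v\,e^{3v/2}. \tag{9}$$

Table I evaluates these bounds at the gate-mode heating rate and detuning of Ref. [2]. The fast start reduces the heating error of the error-detected iSWAP by a factor of about 140.

**Table I.** Calculated error from gate-mode heating alone, for $\dot{\bar n}=360\ \mathrm{s}^{-1}$ and two loops at 34 kHz detuning ($\tau=59\ \mu$s, $v=0.0106$). The first two rows are leading-order values for balanced forces. Times exclude single-ion operations and readout. The flag doubles the peak force on the memory ion.

| Protocol | Mean pulse time / $\tau$ | Data discarded | $\varepsilon$ |
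|---|---|---|---|
| Error-detected iSWAP | 2 | 0.5% | $5.3\times10^{-3}$ |
| One slow gate and measurement | 2 | none | $2.6\times10^{-3}$ |
| Fast start | $\le2.1$ | none | $\le3.7\times10^{-5}$ |
| $j=2$ | $\le10.3$ | none | $\le9.7\times10^{-9}$ |
| $j=3$ | $\le13.5$ | none | $\le8.8\times10^{-13}$ |

The protection relies on equal forces on $A$ and $B$, and does not require an accurate gate angle. The error still tends to zero for any $\Phi$ with $\sin\Phi\ne0$. If the two forces are scaled by $1\pm\Delta$, the limiting error is at most about $5\Delta^2v$. For $\Delta=2\%$ and the parameters of Table I, the bound is $2.1\times10^{-5}$. Independent faults on $A$, $B$ and $F$, occurring with probability $\eta$ per check, contribute at most about $3\eta$ however many checks are made. Section S3 gives the exact bounds.

In $^{88}\mathrm{Sr}^+$, suitable levels are $|S_{1/2},\pm\frac12\rangle$ and $|D_{5/2},\pm\frac12\rangle$. The sign of $m_J$ encodes $N$ and the manifold encodes $A$, so photon emission already leaves the data in $N$. Far-detuned beams with parallel linear polarizations shift $\pm m_J$ equally and give a force that depends on $A$ alone [14]. The memory ion needs forces in the ratio $1:0:0:-1$, as provided by a bichromatic drive on one transition with two spectator levels. State-independent forces only add a known offset to $\xi$. The flag can be read by coherently shelving the two passing states and checking for fluorescence, as in erasure detection [15].

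The Zeeman-dependent force of Ref. [2] also permits arbitrary order, at half the rate. Its stretched and $m_F=0$ states in $^{43}\mathrm{Ca}^+$ have the required force pattern, provided the calcium force is set to twice the strontium force. After $k$ checks the transfer error is then below $\tanh^k(v/4)$ (Sec. S1.4).

These bounds do not predict the total error of an experiment. Photon scattering, metastable decay, magnetic field noise and imperfect rotations can act on $N$, and their effects grow with the duration of the protocol. Spectator modes generally see unbalanced forces. This includes the second-harmonic coupling reported in Ref. [2], which Eq. (6) does not cover. In present apparatus we therefore expect the fast start to be the useful version. We claim neither a longer storage time nor a total error below the postselected $1.9(1.3)\times10^{-5}$ measured in Ref. [7].

In summary, heating of the gate mode need not limit how faithfully a two-ion node stores photonic entanglement. With four levels per ion, the heating error can be suppressed to any order without discarding data, using a number of pulses that is optimal up to a constant factor. This may ease the heating requirements on nodes that place optics close to the ions.

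---

# Supplemental Material

## S1. Analysis of the Transfer

### S1.1. A Pulse in the Presence of Heating

This calculation is standard [5] and fixes our normalization. Choose a noise realization and an eigenvalue $s$ of $\hat J$. Define

$$\alpha(t)=-i\int_0^tf\,dt',\qquad \chi(t)=-i\int_0^te\,dt',\qquad \gamma=s\alpha+\chi .$$

Equation (2) generates the displacement $\hat D(\gamma(\tau))$ multiplied by $\exp(i\,\mathrm{Im}\int\gamma^*d\gamma)$. If $\alpha(\tau)=0$, the displacement is independent of $s$ and the motion factors out.

The phase quadratic in $s$ is $s^2\Phi$, with $\Phi=\mathrm{Im}\int\alpha^*d\alpha$. The phase linear in $s$ is $s\xi$, where integration by parts gives

$$\xi=\mathrm{Im}\int(\alpha^*d\chi+\chi^*d\alpha)=2\,\mathrm{Im}\int\alpha^*d\chi .$$

Thus $\xi$ is Gaussian with variance $v=2\dot{\bar n}\int|\alpha|^2dt$. Different pulses involve disjoint noise increments and are independent.

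For $f=\Omega e^{i\delta t}$ and $\delta\tau=2\pi K$, we have $\alpha=(\Omega/\delta)(1-e^{i\delta t})$. Hence $\Phi=2\pi K\Omega^2/\delta^2$ and $v=4\dot{\bar n}\tau\Omega^2/\delta^2$. Setting $\Phi=\pi/2$ gives Eq. (4).

Finally, substituting $\hat J=m+Z_F/2$ into $\langle+|\hat U_\xi|+\rangle_F$ gives Eq. (5).

### S1.2. Transfer Fidelity

Write the singlet as $|\Psi^-\rangle\propto|01\rangle-|10\rangle$ and the triplets as

$$|T_z\rangle\propto|01\rangle+|10\rangle,\quad |T_x\rangle\propto|00\rangle-|11\rangle,\quad |T_y\rangle\propto|00\rangle+|11\rangle .$$

Standard teleportation through a state $\rho_{AB}$ is a Pauli channel whose four probabilities are the Bell-state populations of $\rho_{AB}$ [16]. The error $\varepsilon$ is therefore the triplet population at the end of step 2.

These populations evolve independently of the coherences. Indeed, $\hat V_\xi$ commutes with $Z_AZ_B$, and conjugation by $X_AX_B$ maps it to $\hat V_{-\xi}$. Since $\xi$ is symmetrically distributed, the averaged map commutes with both conjugations. It therefore commutes with dephasing in the Bell basis, as do the Hadamard gates.

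Each attempt starts in a state $\rho_A\otimes\mathbb 1/2$, whose four Bell populations are all $1/4$. For $\Phi=\pi/2$, and up to a phase on each subspace,

$$\hat V_\xi=\begin{cases}\cos(\xi/2), & m=0,\\ \sin(\xi/2)\,(m\cos\xi+i\sin\xi), & m=\pm1 .\end{cases}$$

The operator $m$ exchanges $T_x$ and $T_y$. The Hadamard gates exchange $T_z$ and $T_x$, and preserve the other two states up to sign. A passed check followed by the Hadamard gates thus multiplies the singlet weight by $p$, and the triplet weights $(w_z,w_x,w_y)^T$ by

$$M=\begin{pmatrix}0&c&b\\p&0&0\\0&b&c\end{pmatrix},\qquad
\begin{aligned}b&=\langle\sin^2(\xi/2)\cos^2\xi\rangle,\\ c&=\langle\sin^2(\xi/2)\sin^2\xi\rangle .\end{aligned} \tag{S1}$$

Put $\tilde M=M/p$, $\tilde b=b/p$ and $\tilde c=c/p$. Then

$$r\equiv\tilde b+\tilde c=q/p=\tanh(v/4)<1 .$$

After $i$ passes, the ratio of triplet to singlet weight is $W_i=u\tilde M^iu^T$, with $u=(1,1,1)$. Direct multiplication gives

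$$\begin{aligned}
u\tilde M&=(1,\;r,\;r),\\
u\tilde M^2&=(r,\;\tilde c+\tilde br,\;\tilde b+\tilde cr),\\
u\tilde M^3&=\big(\tilde c+\tilde br,\;\;\tilde cr+\tilde b(\tilde b+\tilde cr),\;\;\tilde br+\tilde c(\tilde b+\tilde cr)\big).
\end{aligned} \tag{S2}$$

Define

$$\kappa=\tilde c+\tilde br=r^2+\tilde c(1-r),$$

so that $r^2\le\kappa\le r$. Because $\tilde b+\tilde cr\le r$, the last two entries of $u\tilde M^3$ are at most $r^2$. Every column sum of the nonnegative matrix $\tilde M^3$ is therefore at most $\kappa$, and

$$\varepsilon=\frac{W_{3j}}{1+W_{3j}}\le(\kappa+2r^2)\,\kappa^{j-1}. \tag{S3}$$

Using $r^2\le\kappa\le r$ gives the second bound in Eq. (6).

For the first bound, note that $r\le v/4$ and $c\le\langle\xi^4\rangle/4=3v^2/4$. Also,

$$\tilde c(1-r)=c\,\frac{1-2q}{(1-q)^2}\le c .$$

Hence $\kappa\le13v^2/16$ and $\kappa+2r^2\le15v^2/16$. Substitution in Eq. (S3) completes the proof of Eq. (6).

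### S1.3. Number of Pulses

Let $k=3j$. An attempt passes its first $i$ checks with probability $P_i=p^i(1+W_i)/4$, regardless of earlier attempts. It uses $\sum_{i<k}P_i$ pulses on average and succeeds with probability $P_k\ge p^k/4$. Therefore

$$L=\frac{\sum_{i<k}P_i}{P_k}\le p^{-k}\sum_{i=0}^{k-1}(1+W_i).$$

Equation (S2) gives $W_0=3$, $W_1=1+2r$ and $W_2=2r+r^2\le3r$. The column sums of $\tilde M$ are at most one, so $W_i$ does not increase. The sum is thus at most $(k+4)(1+3r)$.

Equation (7) follows from $1+3r\le e^{3v/4}$ and $p=e^{-v/4}\cosh(v/4)\ge e^{-v/4}$.

### S1.4. Variants and Reference Protocols

*Fast start.* Apply one pulse to $|+\rangle_A|+\rangle_B|0\rangle_F$. Up to a global phase, the pair is left in

$$e^{i\xi(Z_A+Z_B)/2}\,\big(|1\rangle|+\rangle-|0\rangle|-\rangle\big)/\sqrt2 .$$

A Hadamard gate on $B$ turns the noiseless state into the singlet. It sends the errors $Z_A$, $Z_B$ and $Z_AZ_B$ to $T_z$, $T_x$ and $T_y$, respectively. A $\pi/2$ rotation of both qubits about $x$ then exchanges $T_y$ and $T_z$. The resulting weights are

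$$w_z=\langle\sin^4(\xi/2)\rangle\le\tfrac{3}{16}v^2,\qquad w_x=w_y=\tfrac14\langle\sin^2\xi\rangle\le\tfrac14v .$$

Since $q\le v/4$, one check passes a triplet with probability at most $w_z+2qw_x\le5v^2/16$. It fails with probability at most $q+2w_x\le3v/4$. After a failure, the $j=1$ protocol has error at most $v^2$ and mean cost at most $7e^{3v/2}$. This proves Eq. (9).

*Zeeman-dependent force.* Let $A$ itself carry the data and prepare $B$ in $|+\rangle$. Perform $k$ checks without Hadamard gates. The $m=0$ component is unchanged and has weight $p^k/2$. Measuring $A$ in the $X$ basis transfers its data to $B$, up to a known Pauli operator. The $m=\pm1$ component has weight $q^k/2$ and suffers a bit flip. The success probability is therefore $(p^k+q^k)/2$, and $\varepsilon=r^k/(1+r^k)$.

*Reference protocols.* Without the flag, a pulse gives each qubit a Pauli error along the gate axis with probability $v/4+O(v^2)$. Write the iSWAP as an $XX$ pulse followed by a $YY$ pulse, with $B$ prepared in $|0\rangle$ and $N$ required to end in $|0\rangle$. The errors $X_B$ at the input and $Y_N$ at the output are detected, whereas $X_N$ and $Y_B$ are not. The rejection probability and the error are thus each $v/2+O(v^2)$.

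A single pulse of duration $2\tau$ at the same force has variance $v/2$. Followed by a measurement of $N$, it transfers the state with neither error detected, so $\varepsilon=v/4+O(v^2)$.

## S2. Lower Bound on the Error

### S2.1. Comparison with a Separable Process

Let $\Pi_l$, for $l=0,\dots,d-1$, be the ordered eigenprojectors of $\hat J$, and put $x=e^{-v}$. The averaged pulse is

$$\mathcal G(\rho)=e^{i\Phi\hat J^2}\Big(\sum_{l,l'}C_{ll'}\,\Pi_l\rho\Pi_{l'}\Big)e^{-i\Phi\hat J^2},\qquad C_{ll'}=x^{(l-l')^2/2}.$$

Compare it with $\mathcal P(\rho)=\sum_l\Pi_l\rho\Pi_l$. This is an average over the product unitaries $e^{i\theta\hat J}$ with $\theta\in[0,2\pi)$, so it cannot entangle the ions.

Let $\lambda$ be the smallest eigenvalue of $C$. Since $C\ge0$ and $\mathrm{Tr}\,C=d$, both $C-\lambda\mathbb 1$ and $d\mathbb 1-C$ are positive semidefinite. The maps $\mathcal G-\lambda\mathcal P$ and $d\mathcal P-\mathcal G$ are therefore completely positive.

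Let the input be maximally entangled with a reference. Let $\sigma_n$ be the unnormalized reference-memory state for runs accepted after exactly $n$ pulses. For the target Bell state $|\psi\rangle$, define

$$Q_n=\mathrm{Tr}\,\sigma_n,\qquad E_n=\mathrm{Tr}\big[(\mathbb 1-|\psi\rangle\langle\psi|)\,\sigma_n\big].$$

The state $\sigma_n$ arises from a sum of compositions of completely positive maps, each containing $n$ pulses. Replacing the pulses one at a time gives

$$E_n(\mathcal G)\ge\lambda^nE_n(\mathcal P),\qquad Q_n(\mathcal P)\ge d^{-n}Q_n(\mathcal G).$$

The state $\sigma_n(\mathcal P)$ is separable, so $E_n(\mathcal P)\ge Q_n(\mathcal P)/2$. Combining these inequalities and applying Jensen's inequality,

$$\varepsilon=\frac{\sum_nE_n(\mathcal G)}{\sum_nQ_n(\mathcal G)}\ge\frac12\,\frac{\sum_n(\lambda/d)^nQ_n(\mathcal G)}{\sum_nQ_n(\mathcal G)}\ge\frac12\Big(\frac\lambda d\Big)^{L}. \tag{S4}$$

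### S2.2. The Smallest Eigenvalue

We use the coefficients of the Rogers-Szegő polynomials. Define the lower triangular matrix

$$R_{nl}=(-1)^{n-l}\,x^{(n-l)/2}\binom nl_{\!x},$$

where $\binom nl_x$ is the Gaussian binomial coefficient. Its diagonal entries equal one. Gauss's identity,

$$\sum_{l=0}^n\binom nl_{\!x}x^{l(l-1)/2}t^l=\prod_{i=0}^{n-1}(1+x^it),$$

evaluated at $t=-x^{-l'}$, gives

$$(RC)_{nl'}=(-1)^n\,x^{(n+l'^2)/2}\prod_{i=0}^{n-1}\big(1-x^{i-l'}\big).$$

This vanishes for $l'<n$. For $l'=n$ it equals $D_n=\prod_{i=1}^n(1-x^i)\ge(1-x)^n$.

The symmetric matrix $RCR^T$ is thus upper triangular, and hence equal to $\mathrm{diag}(D_n)$. Since $|R_{nl}|\le\binom nl$,

$$\frac1\lambda\le\mathrm{Tr}\,C^{-1}=\sum_{n,l}\frac{R_{nl}^2}{D_n}\le\sum_{n=0}^{d-1}\Big(\frac4{1-x}\Big)^n\le d\Big(\frac4{1-x}\Big)^{d-1}.$$

Substitution in Eq. (S4) proves Eq. (8).

## S3. Imperfect Checks

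### S3.1. Gate Angle

For general $\Phi$, Eq. (5) is still a scalar on $m=0$. Equation (S1) keeps its form, with the same $p$ and with

$$b+c=\tfrac12\big(1+e^{-v/2}\cos2\Phi\big).$$

If $\sin\Phi\ne0$, then $r=(b+c)/p<1$. Equation (S3) gives $\varepsilon\le3r^j\to0$.

### S3.2. Independent Faults

Suppose that each passed check acts on the four Bell weights as $M_0+M_1$. The matrix $M_0$ multiplies the singlet weight by some $p'$, and acts on the triplets as in Eq. (S1), with $p'$ in place of $p$ and $b+c\le p'$. The matrix $M_1$ is nonnegative with column sums at most $\eta$.

This covers faults of probability $\eta$ per check that leave the ions within their four levels and do not act on $N$. In that case $M_0$ is the ideal map multiplied by $1-\eta$. Applying the same random Pauli operator to $A$ and $B$ before each check removes any Bell coherences.

For three checks, the terms containing $M_1$ have total column sums at most $(p'+\eta)^3-p'^3$. The singlet weight is multiplied by at least $p'^3$. With $\kappa$ computed from $M_0$,

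$$W_{i+3}\le\kappa W_i+\zeta(1+W_i),\qquad\zeta=(1+\eta/p')^3-1 .$$

If $\kappa+\zeta<1$, iteration from $W_0=3$ yields

$$\varepsilon\le3(\kappa+\zeta)^j+\frac{\zeta}{1-\kappa-\zeta}. \tag{S5}$$

The last term is independent of $j$, and is approximately $3\eta$ for small $v$ and $\eta$.

### S3.3. Force Imbalance

Let $\hat J=[(1+\Delta)Z_A+(1-\Delta)Z_B+Z_F]/2$. The symmetry argument of Sec. S1.2 still holds, and the action on $|00\rangle$ and $|11\rangle$ is unchanged. On the span of $|01\rangle$ and $|10\rangle$, Eq. (5) applies with $m$ replaced by $\Delta Z_A$.

The coefficient of $Z_A$, which exchanges $\Psi^-$ and $T_z$, is, up to a phase,

$$i\sin(\xi\Delta)\cos\frac{\pi\Delta}2\cos\frac\xi2-\cos(\xi\Delta)\sin\frac{\pi\Delta}2\sin\frac\xi2 .$$

Its mean squared modulus is

$$\eta\le\Big(1+\frac{\pi^2}{16}\Big)\Delta^2v .$$

The weight for passing without this exchange is $p'=\tfrac12(1+e^{-v/2}\cos\pi\Delta)-\eta$. Equation (S5) therefore applies whenever $q\le p'$ and $\kappa+\zeta<1$.

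For $\Delta=0.02$ and $v=0.0106$, we have $\eta\le6.9\times10^{-6}$ and $p'>0.996$, so the limiting error is at most $2.1\times10^{-5}$.
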